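\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp Buchdahl inequality in five dimensional Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal Buchdahl limit for static spherically symmetric perfect fluid stars of non-increasing density is determined in five dimensional Gauss-Bonnet gravity, for every positive value of the coupling $\alpha$. The limit on $2M/R^2$ depends only on $\alpha/R^2$, and not on the central density. It is obtained by minimising an explicit elliptic integral over one parameter, and every smaller mass is realised by a regular star. The limiting configuration is never the constant density star, but a central point mass inside an envelope of uniform density. As a consequence the surface redshift obeys $z<2+\frac{16\sqrt6}{9}\alpha/R^2$, where the coefficient of $\alpha/R^2$ is optimal.
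\end{abstract}

\section{Introduction}

How much mass can be held in equilibrium inside a given radius? In general relativity the answer, for a perfect fluid whose density does not increase outwards, is Buchdahl's inequality $2M/R<8/9$~\cite{Buchdahl}. Its five dimensional form is~\cite{PdL}
\begin{align}
\frac{2M}{R^2}<\frac34 . \label{GR}
\end{align}
Both inequalities are independent of the interior of the star, and both are approached by constant density stars as the central pressure diverges. Sharp bounds are also known when the density is not monotonic~\cite{Bondi} and when the pressure is anisotropic~\cite{Andreasson,KS}.

In five dimensions one may add a Gauss-Bonnet term, with coupling $\alpha$, without raising the order of the field equations. The constant density star of this theory was found in~\cite{DMK}, and Buchdahl's argument was carried over by Wright~\cite{Wright}. For $\alpha<0$ he showed that the constant density star is again extremal. For $\alpha>0$, the sign suggested by string theory, he obtained an inequality which can be written as
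\begin{align}
z\leq\sqrt{1+\tfrac43\alpha\rho_c}, \label{Wright}
\end{align}
where $z$ is the surface redshift and $\rho_c$ is the central density. When $\rho_c$ is unrestricted, this says only that the star lies outside its horizon. It leaves open whether there is a gap between stars and black holes of a given radius, and which stars are the most compact.

Later work has treated pure Lovelock gravity and the four dimensional Gauss-Bonnet model~\cite{DC,CD}. Bueno, Hennigar, Murcia and Vicente-Cano~\cite{Bueno} studied quasi-topological theories, whose spherical equations include those considered here. They solved the constant density problem and, under additional conditions, found a Buchdahl limit attained by a constant density profile. Constant density limits in further theories appear in~\cite{ACV,Hansraj}. To our knowledge the optimal bound for $\alpha>0$ under Buchdahl's own assumptions has not been found.

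In this paper we find it. We show that a star of mass $M$ and radius $R$ with non-increasing density exists if and only if
\begin{align}
\frac{2M}{R^2}<f_*+\frac{2\alpha}{R^2}f_*^2 , \label{intro}
\end{align}
where $f_*\in(3/4,1)$ depends only on $\alpha/R^2$ and is given by~(\ref{I}) and~(\ref{fstar}) below. The limit lies strictly between the constant density value and the horizon. We replace Buchdahl's integration by a criterion for equilibrium in terms of a quadratic form. This step is the classical Jacobi--Picone method of Sturm--Liouville theory~\cite{Hartman}. The new observation is that the form is concave in the mass function, so a profile which passes a first order test is a global optimum.

Section 2 recalls the exterior and constant density solutions, and Section 3 sets up the stellar equations. In Section 4 we prove the sharp bound on the metric at the surface. Section 5 turns it into mass-radius and redshift bounds and gives their behaviour at small and large coupling.

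\section{Gauss-Bonnet gravity}

We use the conventions of~\cite{Wright}, in which the action is
\begin{align}
\frac12\int d^5x\sqrt{-g}\left[\mathcal R+\alpha\left(\mathcal R^2-4\mathcal R_{AB}\mathcal R^{AB}+\mathcal R_{ABCD}\mathcal R^{ABCD}\right)\right]+S_{\rm matter}.
\end{align}
Throughout we take $\alpha>0$.

\subsection{Exterior solution}

Outside the star the metric is the asymptotically flat Boulware--Deser solution~\cite{BD},
\begin{align}
ds^2=-Fdt^2+\frac{dr^2}{F}+r^2d\Omega_3^2,\qquad F=1+\frac{r^2}{4\alpha}\left(1-\sqrt{1+\frac{16\alpha M}{r^4}}\right).
\end{align}
For a star of radius $R$ we put
\begin{align}
a=\frac{2\alpha}{R^2},\qquad f_b=1-F(R),\qquad y_b=\sqrt{F(R)},\qquad Z=1+z=\frac1{y_b}.
\end{align}
Then
\begin{align}
\frac{2M}{R^2}=f_b+af_b^2, \label{mass}
\end{align}
and the horizon corresponds to $f_b=1$. For $0<M<\alpha$ the vacuum solution has no horizon and $F(0)=1-\sqrt{M/\alpha}$. It then describes a point mass with a deficit of solid angle. Such point masses will appear as limits of small dense cores.

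\subsection{Constant density solution}

The constant density star has finite central pressure precisely when~\cite{DMK,Wright}
\begin{align}
2(1+af_b)\,y_b>1. \label{uniform}
\end{align}
This is equivalent to $f_b<f_u$, where $f_u\in(3/4,1)$ is the value giving equality. We write $M_u$ and $z_u$ for the corresponding mass and redshift. For small $a$ one has $2M_u/R^2=\frac34+\frac{15}{16}a+O(a^2)$, and for large $a$ one has $z_u\sim2a$.

\section{Field equations for a static star}

We write the interior metric as
\begin{align}
ds^2=-\zeta^2dt^2+\frac{dr^2}{y^2}+r^2d\Omega_3^2,\qquad y^2=1-f,
\end{align}
and let $m(r)=\frac13\int_0^r\rho\,\tilde r^3d\tilde r$, so that $M=m(R)$. It is convenient to use the dimensionless variables
\begin{align}
x=\frac{r^2}{R^2},\quad \mu=\frac{2m}{R^2},\quad \varrho=\tfrac23R^2\rho,\quad P=\tfrac23R^2p,\quad\psi=\frac fx .
\end{align}
A prime denotes $d/dx$, and the subscripts $0$ and $b$ denote values at $x=0$ and $x=1$. The $(t,t)$ equation, on the branch that matches the exterior, gives
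\begin{align}
xf+af^2=\mu,\qquad D:=x+2af=\sqrt{x^2+4a\mu},\qquad \varrho=\frac{2\mu'}{x}. \label{tt}
\end{align}
The $(r,r)$ equation and the conservation law are~\cite{Wright,Bueno}
\begin{align}
P=\frac{4y^2D}{x}\frac{\zeta'}{\zeta}-2\psi,\qquad (P\zeta)'=-\varrho\,\zeta', \label{rr}
\end{align}
with $P(1)=0$ and $\zeta(1)=y_b$. Differentiating the first relation in~(\ref{tt}) gives
\begin{align}
\varrho=2\psi-\frac{4Dyy'}{x}. \label{rho}
\end{align}
Eliminating $P$ then yields the isotropy equation of~\cite{Wright} in the form
\begin{align}
v:=\frac{2yD}{x}\zeta',\qquad v'=\frac{\psi'\zeta}{y},\qquad v(1)=f_b. \label{iso}
\end{align}

Consider a bounded density $\varrho\geq0$, possibly discontinuous, with $M>0$ and $f<1$ on $[0,1]$. Then~(\ref{rr}) is a linear system for $(\zeta,P\zeta)$ with bounded coefficients, so it has a unique Lipschitz solution on $[0,1]$ with the given boundary values. We call this solution a \emph{star} if $\zeta>0$ on $[0,1]$, which is the same as requiring the pressure to be finite.

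Buchdahl's assumption that $\varrho$ is non-increasing says that $\mu$ is a concave function of $x^2$. It implies $\psi'\leq0$. In such a star $v\geq f_b>0$, so $\zeta$ increases and the pressure is non-negative and non-increasing.

\section{Buchdahl bounds}

\subsection{A criterion for equilibrium}

For a mass function $\mu$ and a function $u$ with $u(0)=0$ we define
\begin{align}
Q[u;\mu]&=\int_0^1L\,dx-\left(y_b+\frac1{y_b}\right)u(1)^2, \label{Q}\\
L&=\frac{2yD}{x}u'^2+\frac{4y}{x}uu'-\left(y+\frac1y\right)\frac{u^2}{x^2}.
\end{align}
Note that $L$ involves $\mu$ only through $y$ and $D$, and contains no derivative of $\mu$.

Let $\zeta$ be any positive solution of~(\ref{rr}), and set
\begin{align}
W=\frac{2y}{x}+\frac v\zeta=\frac1x\left(y+\frac1y\right)+\frac{P}{2y}.
\end{align}
From~(\ref{iso}) and $\psi'/y=-2y'/x-f/(x^2y)$ we find
\begin{align}
W'=-\frac1{x^2}\left(y+\frac1y\right)-\frac{2yD}{x}\frac{\zeta'^2}{\zeta^2},
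\end{align}
and hence
\begin{align}
L=(Wu^2)'+\frac{2yD}{x}\left(u'-\frac{\zeta'}{\zeta}u\right)^2. \label{Picone}
\end{align}
For a star, $W=O(1/x)$ at the centre and $W(1)=y_b+1/y_b$. Integrating~(\ref{Picone}) shows that every star satisfies
\begin{align}
Q[u;\mu]>0\quad\text{for all Lipschitz }u\not\equiv0\text{ with }u(0)=0. \label{crit}
\end{align}
The inequality is strict because $u$ cannot be a multiple of $\zeta$.

The converse also holds. If the solution $\zeta$ has a largest zero $x_0\in[0,1)$, take $u=\zeta$ on $[x_0,1]$ and $u=0$ elsewhere. Then~(\ref{Picone}) gives $Q[u;\mu]=0$.

\subsection{Concavity in the mass function}

Fix $x>0$ and regard $y$ and $D$ as functions of $\mu$ on the interval $0\leq\mu<x+a$, where $0\le f<1$. We have $y_\mu=-1/(2yD)$ and $D_\mu=2a/D$. With $\tau=4ay^2/D$ and $\delta=x/D$, a second differentiation gives
\begin{align}
4y^3D^2\,y_{\mu\mu}&=\tau-1,\\
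4y^3D^2\,(yD)_{\mu\mu}&=-D(1+\tau+\tau^2),\\
4y^3D^2\,(y+1/y)_{\mu\mu}&=2\delta+3f/y^2, \label{bdry}
\end{align}
where the last line uses $\tau f=2(1-\delta)y^2$. These combine into a sum of squares,
\begin{align}
4y^3D^2x^2L_{\mu\mu}=-\frac2\delta\big[(\tau-1)xu'-\delta u\big]^2-\frac{6\tau}{\delta}x^2u'^2-\frac{3f}{y^2}u^2\leq0. \label{concave}
\end{align}
Thus $L$ is concave in $\mu$. By~(\ref{bdry}) so is the boundary term in~(\ref{Q}). In particular, for given $R$ and $\alpha$, the mass functions of stars form a convex set.

\subsection{A point mass in a uniform envelope}

For $3/4\leq f_b<1$ and $0\leq\phi<3/4$ consider the mass function
\begin{align}
\mu_\phi=\nu+kx^2,\qquad\nu=a\phi^2,\qquad k=f_b+a(f_b^2-\phi^2)\geq\tfrac34. \label{family}
\end{align}
It describes a point mass $\alpha\phi^2$ surrounded by fluid of density $\varrho=4k$, with total mass~(\ref{mass}). At the centre $f=\phi$ and $y_0^2=1-\phi$. Also
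\begin{align}
D^2=D_0^2+c^2x^2,\qquad D_0=2a\phi,\qquad c^2=1+4ak,\qquad\psi'=-\frac{2\nu}{x^2D}. \label{D}
\end{align}
We have $f<1$ throughout, because $\mu_\phi-x-a$ is convex and negative at both ends.

Since $\varrho$ is constant, $(\varrho+P)\zeta=4ky_b$. Together with~(\ref{rr}) and~(\ref{rho}) this gives $(\zeta/y)'=ky_bx/(y^3D)$. Hence
\begin{align}
\zeta=y\left(1-I+ky_b\int_0^x\frac{x\,dx}{y^3D}\right), \label{lapse}
\end{align}
where
\begin{align}
I(\phi,f_b)=ky_b\int_0^1\frac{x\,dx}{y^3D},\qquad y^2=1-\frac{D-x}{2a}. \label{I}
\end{align}
For $\phi>0$ this is an elliptic integral. For $\phi=0$ it equals $2(1+af_b)(1-y_b)/(1+2af_b)$, and the condition $I<1$ reproduces~(\ref{uniform}).

To estimate $I$, put $D=D_0+(D_b-D_0)t$ and
\begin{align}
S=D_b+D_0=1+2a(f_b+\phi),\qquad\sigma=D_0/S<\tfrac12 .
\end{align}
Then $x^2=t^2+2\sigma t(1-t)$ and
\begin{align}
I=\frac{ky_b}{S}\int_0^1\frac{dt}{y^3},\qquad y^2=y_0^2(1-t)+y_b^2t+\frac{2\phi}{S}\frac{t(1-t)}{x+t}. \label{It}
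\end{align}
As $t\leq x\leq1$, the last term lies between $\phi t(1-t)/S$ and $\phi(1-t)/S$. Both resulting integrals are elementary, and with $Y^2=y_0^2+\phi/S\leq1$ we obtain
\begin{align}
\frac{2k}{SY(Y+y_b)}\leq I\leq\frac{2k(y_0+y_b)}{Sy_0\left[(y_0+y_b)^2+\phi/S\right]}. \label{twosided}
\end{align}
A direct calculation gives
\begin{align}
2k=SY^2+1-(S+1)y_b^2. \label{kid}
\end{align}
So $I\leq1$ implies $Z^2-SYZ\leq S+1$, and therefore
\begin{align}
Z\leq SY+\frac1Y. \label{Zbound}
\end{align}

Now define
\begin{align}
J(f_b)=\min_{0\leq\phi\leq2/3}I(\phi,f_b),\qquad f_*=\min\{f_b\geq3/4:\ J(f_b)=1\}. \label{fstar}
\end{align}
The function $J$ is continuous and $J(3/4)\leq I(0,3/4)<1$. By~(\ref{Zbound}), $J>1$ when $f_b$ is close to $1$. Hence $f_*$ exists, lies in $(3/4,1)$, and $J<1$ on $[3/4,f_*)$.

Let $\phi_*$ be a minimiser at $f_b=f_*$. Differentiating~(\ref{It}) at $\phi=0$, where $y^2=1-f_bt$ and $\partial_\phi y^2=-2af_b(1-t)/D_b$, we find
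\begin{align}
\partial_\phi\log I\big|_{\phi=0}=\frac{2a}{D_b}\left(-1+\frac{2-y_b-y_b^2}{2}\right)=-\frac{ay_b(1+y_b)}{D_b}<0. \label{slope}
\end{align}
Therefore $\phi_*>0$ and $I(0,f_*)>1$. The second fact means that
\begin{align}
f_*>f_u,\qquad\text{and}\qquad 2ky_b\leq f_b\ \text{ at }f_b=f_*. \label{ky}
\end{align}

We denote by $\mu_*$ the profile~(\ref{family}) with parameters $(\phi_*,f_*)$, and by $\zeta_*$ its lapse~(\ref{lapse}). Since $I=1$, the lapse is positive for $x>0$ and behaves as a multiple of $x^2$ at the centre. Our aim is to use $\zeta_*$ as the test function in~(\ref{crit}).

\subsection{The first variation}

In this subsection and the next all quantities belong to $\mu_*$, and we drop the asterisk. By~(\ref{iso}) and~(\ref{D}), $v$ decreases from $v_0=2ky_b/y_0$ to $f_b$. Hence $\zeta'>0$ for $x>0$, and we may define $\eta=\zeta/\zeta'$. The derivative of $L$ with respect to $\mu$, at $u=\zeta$, is
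\begin{align}
K=-\frac{xv^2\Gamma}{8y^3D^3},\qquad\Gamma=6D-4x-8a+4\eta+\frac{\psi\eta^2}{y^2}. \label{K}
\end{align}

We first relate $K$ to $I$. For each profile~(\ref{family}), equation~(\ref{rho}) shows that~(\ref{rr}) also has the solution with lapse $y$ and pressure $-4k$. Using this solution in~(\ref{Picone}), for any $u$ with $u(0)=0$, $u'=O(x)$ and $u(1)=y_b$, we get
\begin{align}
Q[u;\mu_\phi]=2\int_0^1\frac{y^3D}{x}\left[\left(\frac uy\right)'\right]^2dx-2ky_b\geq2ky_b\left(\frac1I-1\right)
\end{align}
by the Cauchy--Schwarz inequality. Take $u=\zeta_*$ and vary $\phi$ at fixed $f_b=f_*$. Equality holds at $\phi=\phi_*$, so the two sides have the same derivative there. Since $\partial_\nu\mu_\phi=1-x^2$, we conclude that
\begin{align}
Q[\zeta_*;\mu_*]=0,\qquad\int_0^1K(1-x^2)\,dx=-2ky_b\,\partial_\nu I. \label{stat}
\end{align}

We shall need a lower bound on $\eta$. Let $\hat y(x)$ be the maximum of $y$ on $[0,x]$. As $v$ is decreasing,
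\begin{align}
\zeta=\int_0^x\frac{vx\,dx}{2yD}\geq\frac{v}{2\hat y}\frac{x^2}{D+D_0},\qquad\text{so}\qquad\eta\geq\frac{y}{\hat y}\,\frac{xD}{D+D_0}. \label{eta}
\end{align}
Now $2af'=c^2x/D-1$ is increasing in $x$. Thus $y$ increases as long as $c^2x\leq D$, and in that range $\hat y=y$ and $\eta\geq x/2$.

We now prove that \emph{there is an $x_1\in(0,1)$ such that $K>0$ on $(0,x_1)$ and $K<0$ on $(x_1,1]$.}

Because $6D-4x-8a=2x+4a(3f-2)$, we have $\Gamma>0$ wherever $x>0$ and $f\geq2/3$, while $\Gamma(0)=4a(3\phi-2)\leq0$. The set where $f\leq2/3$ is an interval $[0,x_2]$ with $0<x_2<1$, since $f$ is convex, $f'(0)<0$ and $f_b>2/3$. It is enough to work on this interval, where $y^2\geq1/3$.

From~(\ref{iso}) and the definitions,
\begin{align}
\frac{v'}{v}&=\frac{\psi'x\eta}{2y^2D},\qquad D'=\frac Dx+2ax\psi',\qquad\left(\frac{\psi}{y^2}\right)'=\frac{\psi^2+\psi'}{y^4},\\
\eta'&=1-\frac{\psi\eta}{2y^2}-\frac{\psi'x\eta}{2y^2D}\left(D-4ay^2+\eta\right).
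\end{align}
Substituting into the derivative of~(\ref{K}) gives
\begin{align}
\Gamma'=\frac{6D}{x}+\psi'\left(12ax+\frac{3\eta^2}{y^2}-\frac{x\eta\,\Gamma}{y^2D}\right).
\end{align}
With~(\ref{D}) this becomes
\begin{align}
(v^2\Gamma)'=\frac{6c^2xv^2}{D}(1-\Theta),\qquad\Theta=\frac{\nu\eta^2}{c^2x^3y^2}=\frac{4\nu D^2\zeta^2}{c^2x^5v^2}. \label{Gprime}
\end{align}
Put $n=x/\eta$ and $j=c^2x^2/D^2$. The last expression for $\Theta$ gives
\begin{align}
\frac{x\Theta'}{2\Theta}=n-\frac52+j(1+n\Theta).
\end{align}

Consider a point of $(0,x_2]$ at which $\Theta=1$, that is $c^2x=\nu/(y^2n^2)$. If $n>2$ then $c^2x<3\nu/4<D$, which forces $\eta\geq x/2$, a contradiction. So $n\leq2$. Moreover
\begin{align}
\frac{j}{1-j}=\frac{c^2x^2}{D_0^2}=\frac{\phi^2}{4c^2y^4n^4}\leq\frac1{n^4},
\end{align}
and therefore
\begin{align}
\frac{x\Theta'}{2}\leq n-\frac52+\frac{1+n}{1+n^4}<0.
\end{align}
For the last inequality, note that the fraction is less than $3/2$ on $(0,1]$, less than $1$ on $(1,3/2]$, and less than $1/2$ on $(3/2,2]$.

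Hence $\Theta$, which tends to infinity at the centre, crosses the value $1$ at most once in $(0,x_2]$. By~(\ref{Gprime}), $v^2\Gamma$ first decreases from a non-positive value and then increases to a positive value at $x_2$. It changes sign exactly once, which proves the claim.

\subsection{The minimum is interior}

Next we show that $\phi_*<2/3$. Suppose that $\phi_*=2/3$. Then $\partial_\nu I\leq0$, and~(\ref{K}) and~(\ref{stat}) give
\begin{align}
T:=\int_0^1\frac{x(1-x^2)}{D^3}\,\frac{v^2\Gamma}{y^3}\,dx\leq0. \label{T}
\end{align}
We will show that in fact $T>0$. Put
\begin{align}
\kappa=\frac1{c^2},\qquad X=\frac{c^2x}{D_0},\qquad\Delta=\frac D{D_0}=\sqrt{1+\kappa X^2},\qquad\lambda=\frac y{\hat y}.
\end{align}
Now $8a=6D_0$, so~(\ref{K}) and~(\ref{eta}) give $\Gamma\geq\Gamma_0+\lambda E+\psi\eta^2/y^2$, where
\begin{align}
\Gamma_0=\frac{x(6c^2x-4D-4D_0)}{D+D_0}=2x+4a(3f-2),\qquad E=\frac{4xD}{D+D_0}.
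\end{align}
We also write $\Gamma_1=\Gamma_0+E=x(6X-4)/(\Delta+1)$.

\emph{The region $X\leq2/3$.} Here $c^2x\leq D$, so $\lambda=1$, $y\geq y_0$ and $\eta\geq x/2$. Also
\begin{align}
f=\tfrac23(\Delta-\kappa X)\geq\tfrac23\left(\sqrt{1+\kappa^2X^2}-\kappa X\right)\geq\tfrac13 ,
\end{align}
which gives $\psi\eta^2/y^2\geq x/8$. Hence $\Gamma\geq x(6X-15/4)/(\Delta+1)$. By~(\ref{ky}), $v^2/y^3\leq v_0^2/y_0^3\leq9\sqrt3f_b^2$. Thus
\begin{align}
\frac{v^2\Gamma}{y^3}\geq-\frac{9\sqrt3}{2}f_b^2\,x\max\left\{\tfrac{15}{4}-6X,\,0\right\}. \label{neg}
\end{align}

\emph{The region $X\geq2/3$.} Here $\Gamma_1\geq0$, and we claim that $\Gamma\geq\lambda^3\Gamma_1$. We have
\begin{align}
\Gamma_0+\lambda E-\lambda^3\Gamma_1=(1-\lambda)\left[(1+\lambda+\lambda^2)\Gamma_0+(\lambda+\lambda^2)E\right],
\end{align}
so only the case $c^2x>D$ with $\Gamma_0<0$ needs attention. In that case $y^2>1/3$, $D<2D_0$ and $\Gamma_0\geq-E/2$. The minimum of $f$ occurs at an earlier point, where $c^2x=D$. At that point $2af=D_0^2/D>D_0/2$, so $\hat y^2<2/3$. Therefore $\lambda^2>1/2$, and the square bracket is at least $(\lambda+\lambda^2-1)E/2>0$. This proves the claim. Since $\lambda\geq y$ and $v\geq f_b$, it follows that
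\begin{align}
\frac{v^2\Gamma}{y^3}\geq f_b^2\,\frac{x(6X-4)}{\Delta+1}\geq0. \label{pos}
\end{align}

Finally, $x=(1-\kappa)X/(3k)\leq\frac49(1-\kappa)X$. The range $X\leq2$ therefore lies inside the star, and on it
\begin{align}
1-x^2\geq1-\frac{(1-\kappa)X^2}{1+X^2}=\frac{\Delta^2}{\Delta_1^2},\qquad\Delta_1:=\sqrt{1+X^2}\geq\Delta .
\end{align}
Insert~(\ref{neg}) and~(\ref{pos}) into~(\ref{T}), use $x^2dx/D^3=\kappa^3X^2dX/\Delta^3$, and discard the region $X>2$. This gives
\begin{align}
\frac{T}{\kappa^3f_b^2}\geq\int_{2/3}^2\frac{X^2(6X-4)}{(\Delta_1+1)\Delta_1^3}\,dX-\frac{9\sqrt3}{2}\int_0^{5/8}X^2\left(\tfrac{15}4-6X\right)dX.
\end{align}
The first integrand has the primitive $3\log(1+X^2)-4\arctan X+(6+4X)/\Delta_1$, so the first term equals
\begin{align}
3\log\frac{45}{13}-4\arctan\frac47+\frac{14}{\sqrt5}-2\sqrt{13}>0.69.
\end{align}
The term subtracted is $\frac{9\sqrt3}{4}(5/8)^4<0.60$. So $T>0$, contradicting~(\ref{T}).

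We conclude that $0<\phi_*<2/3$. Hence $\partial_\nu I=0$, and by~(\ref{stat})
\begin{align}
\int_0^1K(1-x^2)\,dx=0. \label{zero}
\end{align}

\subsection{The bound and its sharpness}

Suppose that a star with non-increasing density has $f_b\geq f_*$. Let $\mu$ be its mass function and put $h=\mu-\mu_*$. Then $h$ is a concave function of $x^2$ with $h(1)\geq0$. In the decomposition
\begin{align}
g:=\frac{h}{1-x^2}=\frac{h-h(1)}{1-x^2}+\frac{h(1)}{1-x^2}
\end{align}
both terms are non-decreasing on $[0,1)$. By~(\ref{zero}) and the sign pattern of $K$,
\begin{align}
\int_0^1Kh\,dx=\int_0^1K(1-x^2)\left[g(x)-g(x_1)\right]dx\leq0.
\end{align}
The coefficient $y_b+1/y_b$ in~(\ref{Q}) increases with $f_b$. Together with~(\ref{concave}) and~(\ref{stat}) this gives
\begin{align}
Q[\zeta_*;\mu]\leq Q[\zeta_*;\mu_*]+\int_0^1Kh\,dx\leq0,
\end{align}
which contradicts~(\ref{crit}). Every star with non-increasing density therefore satisfies
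\begin{align}
F(R)>1-f_*. \label{Fbound}
\end{align}

It remains to construct a star for each $f_b<f_*$. If $f_b\leq3/4$ the constant density solution will do. Otherwise $J(f_b)<1$, and we can choose $\phi>0$ with $I(\phi,f_b)<1$. Replace the point mass by a uniform core, setting
\begin{align}
\mu=\mu_\phi(\varepsilon)\,\frac{x^2}{\varepsilon^2}\quad(x\leq\varepsilon),\qquad\mu=\mu_\phi\quad(x\geq\varepsilon).
\end{align}
The density is now bounded and non-increasing, and $f<1$ everywhere. On $[\varepsilon,1]$ the lapse is still given by~(\ref{lapse}). It is bounded below there by a positive constant, and its derivative is bounded, in both cases independently of $\varepsilon$.

In the core $\psi$ is constant, so $y\zeta'$ is constant by~(\ref{iso}), and $|\zeta'|\leq|\zeta'(\varepsilon)|$. Hence $\zeta\geq\zeta(\varepsilon)-\varepsilon|\zeta'(\varepsilon)|>0$ for small $\varepsilon$, and we have a star. In particular $J(f_b)<1$ holds only for $f_b<f_*$.

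The jump in the density is not essential. The solution of~(\ref{rr}) is continuous under bounded pointwise convergence of $\varrho$. We may therefore replace the density by a smooth strictly decreasing one of the same mass.

\section{Mass-radius ratio bounds}

Combining Section 4 with~(\ref{mass}) gives our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\alpha$, $R$ and $M$ be positive, and let $f_*$ be defined by~(\ref{I}) and~(\ref{fstar}) with $a=2\alpha/R^2$. A star of mass $M$ and radius $R$ with non-increasing density exists if and only if}
\begin{align}
\frac{2M}{R^2}<\frac{2M_*}{R^2}:=f_*+\frac{2\alpha}{R^2}f_*^2. \label{main}
\end{align}
\emph{Moreover $f_u<f_*<1$, so $M_*$ lies strictly between the constant density limit and the mass of the black hole of radius $R$.}
\medskip

We now derive explicit estimates for the limiting redshift $z_*=Z_*-1$, where $Z_*=(1-f_*)^{-1/2}$. Each of them gives a mass-radius bound through~(\ref{main}).

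Apply~(\ref{Zbound}) to $\mu_*$, and write $s=S-1<2a(1+\phi)$. Then
\begin{align}
SY=\sqrt{(1+s)(1+sy_0^2)},\qquad\frac1Y=\sqrt{1+\frac{s\phi}{1+sy_0^2}}.
\end{align}
The inequality of arithmetic and geometric means gives $SY\leq1+s(2-\phi)/2$ and $1/Y\leq1+s\phi/2$, so that
\begin{align}
2<Z_*\leq2+s<2+\tfrac{10}{3}a. \label{small}
\end{align}
It also gives $SY\leq sy_0+(y_0+1/y_0)/2$. Since $1/Y\leq1/y_0\leq\sqrt3$, we obtain
\begin{align}
Z_*<2a(1+\phi_*)\sqrt{1-\phi_*}+3\leq Ca+3,\qquad C=\frac{8\sqrt6}{9}, \label{large}
\end{align}
the maximum over $\phi$ being attained at $\phi=1/3$.

The constant $C$ cannot be reduced. By~(\ref{kid}), the upper bound in~(\ref{twosided}) is less than $1$ precisely when
\begin{align}
Z+\frac{\phi}{y_0+y_b}<Sy_0+\frac{S+1}{Z},
\end{align}
and this holds whenever $Z\leq Sy_0$. If $Ca>2$, take $\phi=1/3$ and $Z=Ca$. Then $Sy_0=Ca+y_0(1-2a/Z^2)>Z$, so $J<1$ and $Z_*>Ca$. If $Ca\leq2$ the same conclusion follows from~(\ref{small}). For all $\alpha>0$ we therefore have
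\begin{align}
\frac{16\sqrt6}{9}\frac{\alpha}{R^2}-1<z_*<\min\left\{1+\frac{20}{3}\frac{\alpha}{R^2},\ 2+\frac{16\sqrt6}{9}\frac{\alpha}{R^2}\right\}. \label{redshift}
\end{align}
As $\alpha/R^2\to\infty$ it follows that $z_*/z_u\to4\sqrt6/9\approx1.089$. By~(\ref{large}) also $\phi_*\to1/3$, so the central point mass tends to $\alpha/9$.

For $a\to0$, equation~(\ref{small}) shows that $f_*\to3/4$, and we recover~(\ref{GR}). To find the correction, set $f_b=f_*$ and write~(\ref{It}) as
\begin{align}
y^2=\bar y^2-e,\qquad\bar y^2=Y^2(1-t)+y_b^2t,\qquad e=\frac{2\sigma\phi}{S}\frac{t(1-t)^2}{(x+t)^2}.
\end{align}
Here $e\leq\phi$ for $t\leq\sigma$, and $e=a\phi^2S^{-2}t^{-1}[1+O(t+\sigma/t)]$ for $t\geq\sigma$. Thus $\int(te+e^2)\,dt=O(a\phi^2)$. Since $y$ is bounded below and $\bar y=1+O(a+t)$, Taylor's theorem gives
\begin{align}
\int_0^1\frac{dt}{y^3}=\int_0^1\frac{dt}{\bar y^3}+\left(\tfrac32+o(1)\right)a\phi^2\log\frac1{a\phi},
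\end{align}
uniformly for $0<\phi\leq2/3$. The first integral on the right tends to $8/3$, and its contribution to $I$ is the lower bound in~(\ref{twosided}). Expanding that bound in $a$, we find
\begin{align}
\frac{I(\phi,f_*)}{I(0,f_*)}=1-\left(\tfrac34+o(1)\right)a\phi+\left(\tfrac9{16}+o(1)\right)a\phi^2\log\frac1{a\phi}.
\end{align}
The minimum is $1-(1+o(1))\,a/(4\log(1/a))$, attained at $\phi_*\sim2/(3\log(1/a))$. Since $I(\phi_*,f_*)=I(0,f_u)=1$ and $\partial_{f_b}I(0,f_b)\to2$, we obtain $f_*-f_u\sim a/(8\log(1/a))$. Therefore
\begin{align}
\frac{2M_*}{R^2}=\frac34+\frac{15}{8}\frac{\alpha}{R^2}+\frac{1+o(1)}{4\log(R^2/\alpha)}\,\frac{\alpha}{R^2}\qquad(\alpha/R^2\to0). \label{expansion}
\end{align}
The first two terms are those of the constant density star. The third is not analytic in $\alpha$.

Lastly, the criterion~(\ref{crit}) did not use monotonicity of the density. Take $u=x^\gamma$ with $\gamma>1$, and use $y\leq1$ and $yf\leq2/(3\sqrt3)$. Every star with $\rho\geq0$ then satisfies
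\begin{align}
Z+\frac1Z<\frac{2\gamma^2+4\gamma-2}{2\gamma-1}+\frac{8\gamma^2}{3\sqrt3\,(\gamma-1)}\frac{\alpha}{R^2}. \label{bondi}
\end{align}
Letting $\alpha\to0$ and then $\gamma\to1$ gives $Z+1/Z\leq4$, the five dimensional analogue of Bondi's bound~\cite{Bondi}. We do not claim that~(\ref{bondi}) is sharp for $\alpha>0$.

\section{Discussion}

We have found the exact range of masses and radii of static perfect fluid stars with non-increasing density in five dimensional Gauss-Bonnet gravity with $\alpha>0$. Together with Wright's result for $\alpha<0$, this settles Buchdahl's problem in this theory for both signs of the coupling.

The inequality~(\ref{Wright}) remains useful when $\rho_c$ is known and the star is nearly uniform. Its degeneration as $\rho_c\to\infty$, however, does not reflect the behaviour of actual stars. At fixed $\alpha/R^2$ there is a gap between stars and black holes, and the redshift is bounded by~(\ref{redshift}) whatever the interior. The gap closes only as $\alpha/R^2\to\infty$, as the constant density solutions of~\cite{Wright} already show.

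The extremal configuration is quite different from that of general relativity. For $\alpha>0$ the factor $x/D$, which multiplies $v$ in $\zeta'$, is small where the curvature is large, so a dense core slows the inward fall of the lapse. In five dimensions such a core can be shrunk to a point without forming a horizon. By~(\ref{slope}) a small core always helps. Any bound attained by the constant density star must therefore rest on assumptions beyond Buchdahl's.

As in Buchdahl's theorem, we have imposed no upper bound on the pressure and no condition of stability. The limit itself is singular, with a conical centre and a pressure diverging like $r^{-4}$. It would be interesting to know how far~(\ref{main}) is lowered for stable stars with a causal equation of state. The criterion~(\ref{crit}) and the concavity~(\ref{concave}) may also lead to the sharp form of~(\ref{bondi}).

\end{document}
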